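\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{conjecture}[theorem]{Conjecture}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\git}{/\!\!/}
\DeclareMathOperator{\Proj}{Proj}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Newt}{Newt}

\title[Mirrors of Fano manifolds with non-trivial Brauer group]{On the mirrors of Fano manifolds with non-trivial Brauer group}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Ottem and Rennemo constructed Fano manifolds of Picard rank one with non-trivial Brauer group, one family in each even dimension at least four. We prove the conjectural correspondence between Fano manifolds and Laurent polynomials for all of these families. We give a closed formula for the quantum period, exhibit a Laurent polynomial with the matching classical period, and construct a $\QQ$-Gorenstein degeneration to the toric variety defined by its Newton polytope. Our tools are quasimap theory, Dougall's bilateral sum, and a toric degeneration of the invariant ring of $\mathrm{SO}_4$.
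\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Mirror Symmetry is expected to attach to a Fano manifold $X$ a Laurent polynomial $f$ that encodes two things. The constant terms of the powers of $f$ should be Gromov--Witten invariants of $X$, and the Newton polytope of $f$ should define a toric degeneration of $X$ \cite{Prz,CCGGK}. We recall this as Conjecture~\ref{conj}. It underlies the programme of classifying Fano fourfolds by searching for their mirrors. Such mirrors have been constructed for Fano threefolds \cite{Prz,ILP,CCGK}, for many complete intersections in toric varieties \cite{DH,CKP}, and for complete intersections in Grassmannians \cite{PS}.

In \cite{OR}, Ottem and Rennemo found the first Fano manifolds with non-trivial Brauer group; see also \cite{Kol}. For each $n\ge5$ they obtain a family of manifolds $X_n$ of dimension $2n-6$ and Picard rank one, with $\mathrm H^3(X_n;\ZZ)=\ZZ/2$. By the Lefschetz theorem, $X_n$ is not a complete intersection of ample divisors in a smooth toric variety or a flag variety. To our knowledge, neither its quantum period, nor a mirror, nor a toric degeneration was known, even for the fourfold $X_5$.

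In this paper we prove Conjecture~\ref{conj} for every $X_n$. The precise statement is Theorem~\ref{thm:main}. In particular, torsion in $\mathrm H^3$ obstructs neither a toric degeneration nor a Laurent polynomial mirror. We treat only these families, not the conjecture in general. We also do not address the Calabi--Yau compactification of the fibres of $f$, which is sometimes required of a mirror.

The manifold $X_n$ is a linear section of a \emph{singular} GIT quotient, so there is no smooth ambient quotient to which Quantum Lefschetz applies. We therefore work with quasimaps to $X_n$ itself. The link with the mirror comes from the fact that the ambient space degenerates to a fibre product of two cones over Grassmannians of planes.

Several of the ideas are borrowed.
\begin{itemize}
\item The localisation in \S\ref{sec:quantum} is the one used for the Abelian/non-Abelian Correspondence in \cite{BCK,Webb}.
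\item Reading off a mirror from a toric degeneration of the ambient space goes back to \cite{BCKS}. The degeneration of the equations to binomials follows \cite{ILP,DH}.
\item The iteration in \S\ref{sec:chain} is of the kind familiar from Bailey chains \cite{And}. Gluing periods along trivalent graphs appears in \cite{BGM}.
\end{itemize}

\subsection*{Highlights}
\begin{itemize}
\item Formula \eqref{eq:N} expresses the quantum period through a $2\times2$ determinant of sums of powers of binomial coefficients.
\item The mirror \eqref{eq:F} is, up to a constant, a product of $n$ explicit factors.
\item The fourfold is written out in \S\ref{sec:results}.
\end{itemize}

\subsection*{Plan of the paper}
Section~\ref{sec:background} recalls the conjecture and the manifolds $X_n$, and states the main result. Its three parts are proved in Sections~\ref{sec:quantum}, \ref{sec:classical} and~\ref{sec:toric}. Section~\ref{sec:results} lists the outcome in low dimensions.

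\subsection*{Conventions}
The ground field is $\CC$. We set $1/m!=0$ for negative integers $m$. A \emph{$\QQ$-Gorenstein degeneration} is a flat projective family over a smooth curve, with normal fibres, whose relative anticanonical divisor is $\QQ$-Cartier and relatively ample. Throughout, $n\ge5$ and $r=n-2$.

\section{Background}\label{sec:background}

\subsection{Quantum periods and Laurent polynomials}
The \emph{quantum period} of a Fano manifold $X$ and its \emph{regularisation} are
\[
G_X(t)=\sum_{d\ge0}g_dt^d,\qquad \widehat G_X(t)=\sum_{d\ge0}d!\,g_dt^d .
\]
Here $g_0=1$, $g_1=0$, and $g_d=\sum_{-K_X\cdot\beta=d}\langle[\mathrm{pt}]\psi^{d-2}\rangle_{0,1,\beta}$ for $d\ge2$. Thus $G_X$ is the component of the small J-function along the unit class, at $z=1$. The \emph{classical period} of a Laurent polynomial $f$ is $\pi_f(t)=\sum_d\mathrm{ct}(f^d)\,t^d$, where $\mathrm{ct}$ denotes the constant term.

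\begin{conjecture}[\cite{Prz,CCGGK}]\label{conj}
Let $X$ be a Fano manifold. There is a Laurent polynomial $f$ in $\dim X$ variables such that $\widehat G_X=\pi_f$, and such that $X$ has a $\QQ$-Gorenstein degeneration to the toric variety defined by the spanning fan of $\Newt f$.
\end{conjecture}

\subsection{The manifolds of Ottem and Rennemo}
Let $V$ be the space of $2\times2$ matrices, with the quadratic form $\det$. The group $G=(\mathrm{GL}_2\times\mathrm{GL}_2)/\mathbb G_m$ acts faithfully on $V$ by $(g,h)\cdot v=gvh^{\mathsf T}$. It scales $\det$ by the character $\theta=\det g\det h$, and $\ker\theta=\mathrm{SO}_4$. To a point $v=(v_0,\dots,v_{n-1})$ of $W=V^n$ we attach the quadratic form
\[
q(v)=\det\Bigl(\sum_i t_iv_i\Bigr)=\sum_{i\le j}q_{ij}(v)\,t_it_j .
\]
Let $A=\CC[W]^{\mathrm{SO}_4}$, graded so that $\deg q_{ij}=1$. The variety $Y=\Proj A=W\git_\theta G$ has dimension $4n-7$. The map $q$ makes it a double cover of the variety of quadrics of rank at most $4$ in $\PP^{n-1}$.

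Quadrics of rank at most $2$ form a variety of dimension $2n-2$. A general linear space of codimension $2n-1$ avoids them, and $X_n\subset Y$ is defined to be its preimage. By \cite[Theorem~4.1]{OR}, $X_n$ is a smooth Fano variety of dimension $2n-6$ and Picard rank one, with $\mathrm H^3(X_n;\ZZ)=\ZZ/2$.

To state our result, put
\[
\mathsf B_d(x)=\left(\frac{d!}{\Gamma(1+x)\Gamma(1+d-x)}\right)^{\!n},\qquad
\mathsf C_d(x)=\Bigl(x-\frac d2\Bigr)^2\mathsf B_d(x),
\]
and
\begin{equation}\label{eq:N}
N_d=\frac{(-1)^d}{2}\sum_{i,j=0}^d\bigl(\mathsf B_d(i)\,\mathsf C_d''(j)-\mathsf C_d(i)\,\mathsf B_d''(j)\bigr).
\end{equation}
Take variables $x_1,\dots,x_{r-1},y_1,\dots,y_{r-1}$, set $x_r=y_0=y_r=1$, and define
\begin{multline}\label{eq:F}
F_n=(1+y_1)(1+y_{r-1})\prod_{k=1}^{r-1}\left(1+x_k+\frac{y_{k+1}+x_ky_{k-1}}{y_k}\right)\\
\times\sum_{k=1}^{r}\frac{1}{x_k\cdots x_r}\left(1+\frac1{y_{k-1}y_k}\right).
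\end{multline}

\begin{theorem}\label{thm:main}
Let $n\ge5$ and $f_n=F_n-4(n-1)$.
\begin{enumerate}
\item[(i)] The quantum period of $X_n$ is $G_{X_n}(t)=e^{-4(n-1)t}\sum_{d\ge0}N_dt^d/d!$.
\item[(ii)] We have $N_d=\mathrm{ct}(F_n^d)$ for all $d\ge0$. Hence $\widehat G_{X_n}=\pi_{f_n}$.
\item[(iii)] The polytope $\Newt f_n$ has primitive vertices and contains the origin in its interior. The manifold $X_n$ has a $\QQ$-Gorenstein degeneration to the toric variety defined by its spanning fan.
\end{enumerate}
In particular, Conjecture~\ref{conj} holds for $X_n$.
\end{theorem}

\section{The quantum period}\label{sec:quantum}

\subsection{The GIT model}
Write $X=X_n$. Let $Z\subset W$ be the zero scheme of the $2n-1$ linear combinations of the $q_{ij}$ that define $X$.

\begin{lemma}
The scheme $Z$ is a complete intersection. Its semistable locus $Z^{ss}$ is smooth, equals its stable locus, and is a principal $G$-bundle over $X$.
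\end{lemma}

\begin{proof}
A point $v\in W$ is semistable if and only if $q(v)\ne0$, so $q(v)$ has rank at least $3$ on $Z^{ss}$. If $q(v)$ has rank at least $3$, then the span of the $v_i$ contains a non-degenerate $3$-plane. An element of $G$ fixing this plane pointwise lies in $\mathrm{SO}_4$, and is therefore trivial.

So $G$ acts freely on $Z^{ss}$. All orbits there have the same dimension, and hence are closed. It follows that $Z^{ss}\to X$ is a principal bundle, and $Z^{ss}$ is smooth of dimension $2n+1$.

The unstable points are those for which all the $v_i$ lie in an isotropic plane. Isotropic planes form two copies of $\PP^1$, so this locus also has dimension $2n+1$. Thus $Z$ has codimension $2n-1$ in $W$.
\end{proof}

\subsection{Quasimaps}\label{sec:quasimaps}
Consider an affine local complete intersection $Z$ with an action of a reductive group $G$, such that $Z^{ss}=Z^s$ is smooth, the action on it is free, and $X=Z\git G$ is projective. Quasimap theory \cite{CKM,CK} defines the I-function
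\[
I(Q,z)=1+\sum_{d>0}Q^dI_d(z),\qquad
I_d=\mathrm{ev}_*\frac{[\mathcal F_d]^{\mathrm{vir}}}{e_{\CC^*}(N^{\mathrm{vir}})} .
\]
Here $\mathcal F_d$ is the $\CC^*$-fixed locus, in the space of parametrised quasimaps $\PP^1\to[Z/G]$ of $\theta$-degree $d$, where the only base point is $0$. The map $\mathrm{ev}$ is evaluation at $\infty$.

We use the following case of the genus-zero wall-crossing theorem, conjectured in \cite{CK} and proved in general in \cite{Zhou}. \emph{If $I=1+\kappa Q/z+O(z^{-2})$ for a scalar $\kappa$, then the small J-function of $X$ is $e^{-\kappa Q/z}I$.} Our $Z$ is reducible, since it contains the unstable locus. This is harmless: the theory uses only that $Z$ is affine and a local complete intersection.

The tangent complex of $[Z/G]$ is
\begin{equation}\label{eq:tangent}
\mathfrak g\longrightarrow W\longrightarrow\theta^{\oplus(2n-1)},
\end{equation}
in degrees $-1,0,1$. Since $\det V=\theta^2$, its determinant is $\theta$. So $-K_X$ is induced by $\theta$, and $I_d$ is homogeneous of degree $-d$ when $z$ has degree $1$ and cohomology is graded by codimension.

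Let $\iota_dz^{-d}$ be the component of $I_d$ along the unit class, with $\iota_0=1$. Homogeneity gives $I=1+\iota_1Q/z+O(z^{-2})$. Therefore
\begin{equation}\label{eq:G}
G_X(t)=e^{-\iota_1t}\sum_{d\ge0}\iota_dt^d .
\end{equation}

\subsection{Localisation}
Let $T\subset G$ be the diagonal torus. Its weights on $V$ are $\theta/2\pm\xi\pm\eta$, where $2\xi$ and $2\eta$ are the positive roots. A cocharacter $\lambda$ of $T$ is a triple $(d,\rho,\sigma)=(\theta\cdot\lambda,\xi\cdot\lambda,\eta\cdot\lambda)$ with
\begin{equation}\label{eq:cochar}
d\in\ZZ,\qquad \rho,\sigma\in\tfrac12\ZZ,\qquad d/2+\rho+\sigma\in\ZZ .
\end{equation}
Define the entire function
\[
K_d(\xi,\eta)=\frac{d!}{\prod_{\epsilon,\epsilon'=\pm1}\Gamma(1+d/2+\epsilon\xi+\epsilon'\eta)} .
\]

\begin{proposition}\label{prop:iota}
For $d\ge0$ we have
\begin{equation}\label{eq:iota}
d!\,\iota_d=(-1)^d\,d!^{\,n}\sum_{\rho,\sigma}\partial_\xi\partial_\eta\bigl(\xi\eta K_d^n\bigr)(\rho,\sigma)=N_d ,
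\end{equation}
where $(\rho,\sigma)$ runs over the solutions of \eqref{eq:cochar}.
\end{proposition}

\begin{proof}
The number $\iota_d$ is obtained by restricting $I_d$ to a general point $[v]\in X$, at which $q(v)$ has rank $4$.

\emph{The fixed locus.} A point of $\mathcal F_d$ over $[v]$ is an extension across $0$ of the constant map $v$ on $\PP^1\smallsetminus\{0\}$. It is given by a loop-rotation fixed point of the affine Grassmannian of $G$ for which $v$ remains regular. These fixed points form the flag varieties $G/P_\lambda$, one for each Weyl orbit of cocharacters.

The point $gP_\lambda$ is allowed if and only if $g^{-1}v$ lies in the sum of the non-negative weight spaces of $\lambda$. If one of the four weights $d/2\pm\rho\pm\sigma$ is negative, this forces the $v_i$ into a hyperplane of $V$, which is impossible in rank $4$. So only cocharacters with $|\rho|+|\sigma|\le d/2$ contribute. For these there is no condition, and the component of $\mathcal F_d$ is the $G/P_\lambda$-bundle $Z^{ss}/P_\lambda$ over $X$.

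\emph{The normal bundle.} The obstruction theory is the hypercohomology on $\PP^1$ of the pull-back of \eqref{eq:tangent}. A weight $\omega$ with $m=\omega\cdot\lambda\ge0$ contributes the weights $\omega+kz$, for $0\le k\le m$, to $\mathrm H^0$. A weight with $m<0$ contributes $\omega+kz$, for $m<k<0$, to $\mathrm H^1$.

The fixed part is thus the tangent complex of the smooth variety $Z^{ss}/P_\lambda$. So the virtual class is the fundamental class. We integrate the inverse Euler class of the moving part over the fibre $G/P_\lambda$ by $T$-localisation. We may put $\theta=0$ and $z=1$.

The tangent weights of $G/P_\lambda$ are the roots that are negative on $\lambda$. Including these, a pair of roots $\pm\alpha$ with $m=\alpha\cdot\lambda\ge0$ contributes
\[
\frac{\prod_{k=1}^m(\alpha+k)}{\prod_{k=0}^{m-1}(-\alpha-k)}=(-1)^m\,\frac{\alpha+m}{\alpha}.
\]
The $T$-fixed points of $G/P_\lambda$ run through the Weyl orbit of $\lambda$, and $(-1)^{2\rho+2\sigma}=(-1)^d$. Hence $\iota_d$ is the value at $\xi=\eta=0$ of
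\[
(-1)^d\,d!^{\,2n-1}\sum_{|\rho|+|\sigma|\le d/2}\frac{(\rho+\xi)(\sigma+\eta)}{\xi\eta}
\prod_{\epsilon,\epsilon'}\ \prod_{k=1}^{d/2+\epsilon\rho+\epsilon'\sigma}(\epsilon\xi+\epsilon'\eta+k)^{-n}.
\]

\emph{The limit.} The last product equals $(K_d(\rho+\xi,\sigma+\eta)/d!)^n$ times $\prod\Gamma(1\pm\xi\pm\eta)^n$. The second factor is independent of $(\rho,\sigma)$ and is $1$ at the origin. The sum
\[
\sum(\rho+\xi)(\sigma+\eta)K_d(\rho+\xi,\sigma+\eta)^n
\]
is odd in $\xi$ and in $\eta$. Its quotient by $\xi\eta$, evaluated at the origin, is therefore its mixed derivative there.

At a solution of \eqref{eq:cochar} with $|\rho|+|\sigma|>d/2$, the function $K_d^n$ vanishes to order at least $n>2$. Such terms may be added freely, and the first equality in \eqref{eq:iota} follows.

For the second equality, put $i=d/2+\xi+\eta$ and $j=d/2+\xi-\eta$. Then $\partial_\xi\partial_\eta=\partial_i^2-\partial_j^2$ and
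\[
4\,d!^{\,n}\,\xi\eta K_d^n=\mathsf C_d(i)\mathsf B_d(j)-\mathsf B_d(i)\mathsf C_d(j).
\]
Summing over $0\le i,j\le d$ gives \eqref{eq:N}.
\end{proof}

For $d=1$ the contributing pairs are $(\pm\frac12,0)$ and $(0,\pm\frac12)$. Each contributes $1-n$ to the sum in \eqref{eq:iota}, so $\iota_1=N_1=4(n-1)$. Together with \eqref{eq:G}, this proves Theorem~\ref{thm:main}(i).

\section{The classical period}\label{sec:classical}

\subsection{Three identities}
Let $\Omega$ be one of the cosets $\ZZ$ and $\frac12+\ZZ$. For $s\in\Omega$ put
\[
\varphi_s(\xi)=\frac1{\Gamma(1+s+\xi)\,\Gamma(1+s-\xi)} .
\]
At a point $\rho\in\Omega$, this entire function vanishes if $s<|\rho|$, and vanishes to second order if $s<-|\rho|$. For a product $\Phi$ of at least two functions $\varphi_s$ with $s\in\Omega$, the sum
\[
\langle\Phi\rangle=\sum_{\rho\in\Omega}(-1)^{2\rho}\,(\xi\Phi)'(\rho)
\]
is therefore finite.

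\begin{lemma}\label{lem:identities}
Let $s,s'\in\Omega$, and let $d\ge0$ be an integer.
\begin{enumerate}
\item[(a)] $K_d(\xi,\eta)=\sum_{w\in\Omega}\varphi_w(\xi)\,\varphi_{d/2-w}(\eta)$.
\item[(b)] The functions
\[
\varphi_s\varphi_{s'}\qquad\text{and}\qquad\sum_{w\in\Omega}\frac{\varphi_w}{(s+s')!\,(s-w)!\,(s'-w)!}
\]
have the same value and the same first derivative at every point of $\Omega$.
\item[(c)] $\langle\varphi_s\varphi_{s'}\rangle$ equals $1$ if $s+s'=0$, and equals $0$ otherwise.
\end{enumerate}
\end{lemma}

\begin{proof}
Dougall's bilateral sum \cite[Theorem~2.8.2]{AAR}, rewritten with the reflection formula, states that
\begin{multline*}
\sum_{k\in\ZZ}\frac1{\Gamma(\alpha+k)\Gamma(\beta+k)\Gamma(\gamma-k)\Gamma(\delta-k)}\\
=\frac{\Gamma(\alpha+\beta+\gamma+\delta-3)}{\Gamma(\alpha+\gamma-1)\Gamma(\alpha+\delta-1)\Gamma(\beta+\gamma-1)\Gamma(\beta+\delta-1)} .
\end{multline*}
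The convergence is absolute and locally uniform for $\operatorname{Re}(\alpha+\beta+\gamma+\delta)>3$. This gives (a). When $s+s'\ge0$, it also shows that the two functions in (b) are equal.

Suppose that $s+s'<0$, with $s\le s'$. If $|\rho|<-s$, then $\varphi_s$ vanishes at $\rho$ to second order. Otherwise $|\rho|>s'\ge s$, and both factors vanish at $\rho$. So $\varphi_s\varphi_{s'}$ vanishes to second order on all of $\Omega$. This proves (b) and (c) in this case.

It remains to prove (c) for $s+s'\ge0$. The reflection formula gives
\[
\xi\varphi_s\varphi_{s'}=(-1)^{s-s'}\,\frac{\sin^2\pi(\xi-s)}{\pi^2}\,R(\xi),
\qquad
R=\xi\,\frac{\Gamma(\xi-s)}{\Gamma(1+s'+\xi)}\,\frac{\Gamma(\xi-s')}{\Gamma(1+s+\xi)} .
\]
Here $R$ is $\xi$ divided by a monic polynomial of degree $2(s+s'+1)$. The roots of this polynomial lie in $\Omega$ and are at most double. Hence
\[
(\xi\varphi_s\varphi_{s'})'(\rho)=(-1)^{s-s'}\operatorname{Res}_\rho R .
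\]
The residues of $R$ add up to $1$ if $s+s'=0$, and to $0$ otherwise. In the first case $(-1)^{s-s'}=(-1)^{2\rho}$, so the signs cancel.
\end{proof}

\subsection{Two chains}\label{sec:chain}

\begin{lemma}\label{lem:chain}
For $s_0,\dots,s_{r+1}\in\Omega$ we have
\[
\langle\varphi_{s_0}\cdots\varphi_{s_{r+1}}\rangle=\sum_{w_1,\dots,w_{r-1}\in\Omega}\ \prod_{k=1}^r\frac1{a_k!\,b_k!\,c_k!},
\]
where $w_0=s_0$, $w_r=-s_{r+1}$, and
\begin{equation}\label{eq:abc}
a_k=s_k-w_k,\qquad b_k=w_{k-1}+s_k,\qquad c_k=w_{k-1}-w_k .
\end{equation}
\end{lemma}

\begin{proof}
For $1\le k\le r$, Lemma~\ref{lem:identities}(b) gives
\[
\langle\varphi_{w_{k-1}}\varphi_{s_k}\cdots\varphi_{s_{r+1}}\rangle
=\sum_{w_k}\frac{\langle\varphi_{w_k}\varphi_{s_{k+1}}\cdots\varphi_{s_{r+1}}\rangle}{a_k!\,b_k!\,c_k!}.
\]
The sums over $\rho$ and $w_k$ may be exchanged, because a term is non-zero only if $-|\rho|\le w_k\le s_k$ and $|\rho|\le\max(s_k,s_{r+1})$. Apply this for $k=1,\dots,r$, and finish with Lemma~\ref{lem:identities}(c).
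\end{proof}

Now expand each of the $n$ factors $K_d$ in \eqref{eq:iota} by Lemma~\ref{lem:identities}(a), taking for $\Omega$ the coset of $\rho$. By \eqref{eq:cochar}, $\sigma$ lies in the coset $d/2-\Omega$. Since $(-1)^d=(-1)^{2\rho}(-1)^{2\sigma}$, we obtain
\begin{equation}\label{eq:split}
N_d=d!^{\,n}\sum_\Omega\ \sum_{s\in\Omega^n}\Bigl\langle\prod_k\varphi_{s_k}\Bigr\rangle\Bigl\langle\prod_k\varphi_{s_k'}\Bigr\rangle,
\qquad s_k'=d/2-s_k .
\end{equation}
This rearrangement involves only finitely many non-zero terms. Indeed, a term indexed by $(\rho,\sigma,s)$ vanishes unless $s_k\ge|\rho|$ for all but one $k$, and $s_k'\ge|\sigma|$ for all but one $k$. As $n\ge3$, this forces $|\rho|+|\sigma|\le d/2$. Moreover every $s_k$ must lie between $-|\rho|$ and $d/2+|\sigma|$.

\subsection{Constant terms}\label{sec:ct}
Let $\cC$ be the set of $6r$ symbols $a_k,b_k,c_k,a_k',b_k',c_k'$, for $1\le k\le r$. Divide it into $n$ \emph{blocks}:
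\begin{gather*}
E_0=\{b_1,b_1'\},\qquad E_k=\{a_k,a_k',b_{k+1},b_{k+1}'\}\quad(1\le k<r),\\
E_r=\{a_r,a_r'\},\qquad E_\infty=\{c_1,c_1',\dots,c_r,c_r'\}.
\end{gather*}
Attach a Laurent monomial to each symbol:
\begin{align*}
M(a_k)&=x_k\frac{y_{k-1}}{y_k}, & M(b_k)&=\frac{y_k}{y_{k-1}}, & M(c_k)&=\frac1{x_k\cdots x_r\,y_{k-1}y_k},\\
M(a_k')&=x_k, & M(b_k')&=1, & M(c_k')&=\frac1{x_k\cdots x_r}.
\end{align*}
Then \eqref{eq:F} reads
\begin{equation}\label{eq:blocks}
F_n=\prod_E\ \sum_{e\in E}M(e),
\end{equation}
the product being over the $n$ blocks.

\begin{proof}[Proof of Theorem~\ref{thm:main}(ii)]
Apply Lemma~\ref{lem:chain} to both brackets in \eqref{eq:split}, using primed letters for the second. Each term assigns a non-negative integer to every symbol of $\cC$, and equals $d!^{\,n}$ divided by the product of the factorials of these integers. We must determine which assignments occur.

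The equations \eqref{eq:abc} invert to
\[
2s_k=a_k+b_k-c_k,\qquad 2w_{k-1}=b_k+c_k-a_k,\qquad 2w_k=b_k-a_k-c_k .
\]
So integers $a_k,b_k,c_k$ come from a triple $(\Omega,s,w)$, necessarily unique, if and only if
\[
\varepsilon_k:=(b_k-a_k-c_k)-(b_{k+1}+c_{k+1}-a_{k+1})=0\qquad(1\le k<r).
\]
The assignments that occur are thus those with $\varepsilon_k=\varepsilon_k'=0$ for $1\le k<r$, and $s_k+s_k'=d/2$ for $0\le k\le r+1$.

Write $\bar a_k=a_k+a_k'$, and similarly $\bar b_k$ and $\bar c_k$. Set $\bar a_0=0$. We claim that these conditions are equivalent to the following three:
\begin{enumerate}
\item the integers in each block add up to $d$;
\item $\bar a_k=\bar c_1+\dots+\bar c_k$ for $1\le k<r$;
\item $\varepsilon_k=0$ for $1\le k<r$.
\end{enumerate}

Assume the original conditions. The unprimed integers in $E_k$ add up to $s_k+s_{k+1}$, and those in $E_\infty$ add up to $s_0+s_{r+1}$. The same holds with primes, which gives (1). Then $\bar b_k=d-\bar a_{k-1}$. Combined with $\bar a_k+\bar b_k-\bar c_k=d$, this gives $\bar c_k=\bar a_k-\bar a_{k-1}$, and hence (2).

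Conversely, (1) and (2) give $\bar b_k=d-\bar a_{k-1}$ and $\bar c_k=\bar a_k-\bar a_{k-1}$ for $1\le k\le r$, with $\bar a_r=d$. Therefore
\[
\bar a_k+\bar b_k-\bar c_k=d,\qquad \bar b_k+\bar c_k-\bar a_k=d-2\bar a_{k-1},\qquad \bar b_k-\bar a_k-\bar c_k=d-2\bar a_k .
\]
It follows that $\varepsilon_k+\varepsilon_k'=0$, so $\varepsilon'_k=0$ by (3). It also follows that $s_k+s_k'=d/2$ for $0\le k\le r+1$. This proves the claim.

By (1), each term is a product of $n$ multinomial coefficients, and so is a term in the expansion of the $d$-th power of \eqref{eq:blocks}. Its monomial contains $x_k$ with exponent $\bar a_k-\bar c_1-\dots-\bar c_k$, and $y_k$ with exponent $\varepsilon_k$. Conditions (2) and (3) therefore select the constant term, and $N_d=\mathrm{ct}(F_n^d)$.

Finally, by part (i),
\[
G_{X_n}(t)=e^{-4(n-1)t}\,\mathrm{ct}\bigl(e^{tF_n}\bigr)=\mathrm{ct}\bigl(e^{tf_n}\bigr),
\]
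which says that $\widehat G_{X_n}=\pi_{f_n}$.
\end{proof}

\begin{remark}
The parity of $2\rho$ detects the torsion in $\pi_1(G)\cong\ZZ\oplus\ZZ/2$. Inserting $(-1)^{2\rho}$ in \eqref{eq:iota} has the effect of changing the signs of $M(a_1)$, $M(b_1)$ and $M(c_1)$ in \eqref{eq:blocks}. We expect the resulting polynomial to compute the Gromov--Witten invariants twisted by the Brauer class. That would need a version of \S\ref{sec:quasimaps} which records torsion curve classes, and we do not claim it.
\end{remark}

\section{The toric degeneration}\label{sec:toric}

From now on the symbols in $\cC$ are the variables of a polynomial ring $\CC[\cC]$.

\subsection{Degenerating the ambient space}
The elements $q_{ii}=\det v_i$ form a regular sequence in $\CC[W]$. Taking invariants is exact, so they form a regular sequence in $A$. Let $R$ be the quotient of $A$ by them.

Write a matrix of rank at most one as $v_i=\lambda_i\mu_i^{\mathsf T}$. Let $\Pi=\CC[\lambda_0,\dots,\lambda_{n-1}]^{\mathrm{SL}_2}$ be the Pl\"ucker algebra, and let $\Pi'$ be its analogue for the $\mu_i$. Then $R$ is the subalgebra of $\Pi\otimes\Pi'$ on which the degrees in $\lambda_i$ and $\mu_i$ agree for every $i$. For $i<j$, the image of $q_{ij}$ in $R$ is $\det(\lambda_i,\lambda_j)\det(\mu_i,\mu_j)$.

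For a diagonal term order, the initial algebra of $\Pi$ is generated by the initial terms of the $\det(\lambda_i,\lambda_j)$ \cite[Theorem~14.11]{MS}. A product of these terms is determined by how often each index occurs as $i$ and how often it occurs as $j$. The same is true of products of the monomials
\[
z_{ij}=a_i\,c_{i+1}\cdots c_{j-1}\,b_j\qquad(0\le i<j\le r+1),
\]
where $a_0=b_{r+1}=1$. So we may identify the initial algebra with $\CC[z_{ij}]$.

A monomial $\prod a_k^{\alpha_k}b_k^{\beta_k}c_k^{\gamma_k}$ is a product of $z_{ij}$'s if and only if
\begin{equation}\label{eq:edge}
\alpha_k+\gamma_k=\beta_{k+1}+\gamma_{k+1}\qquad(1\le k<r).
\end{equation}
To see this, view $z_{ij}$ as a path from $i$ to $j$. Condition \eqref{eq:edge} says that every path leaving position $k$ arrives at position $k+1$, so paths can be removed one at a time. The degrees of such a monomial in $\lambda_0,\dots,\lambda_{r+1}$ are
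\[
h_0=\beta_1+\gamma_1,\qquad h_k=\alpha_k+\beta_k\quad(1\le k\le r),\qquad h_{r+1}=\alpha_r+\gamma_r .
\]

Call a vector in $\ZZ^\cC$ \emph{balanced} if its unprimed and primed halves both satisfy \eqref{eq:edge}, and $h_k=h_k'$ for all $k$. Its degree is $\frac12\sum h_k$. The initial algebra $R_0$ of $R$ is spanned by the monomials with balanced exponent. It is the ring of invariants of a torus acting on $\CC[\cC]$, so it is finitely generated.

\begin{lemma}\label{lem:ambient}
There is a finitely generated graded flat $\CC[\tau]$-algebra $\mathcal A$ whose fibres over $\tau\ne0$ are isomorphic to $A$, and whose fibre over $0$ is $R_0[u_0,\dots,u_{n-1}]$, with $\deg u_i=1$.
\end{lemma}

\begin{proof}
Present $A$ using the $q_{ii}$ together with homogeneous lifts of monomial generators of $R_0$. Since the $q_{ii}$ form a regular sequence, the graded ring associated with the ideal they generate is $R[u_0,\dots,u_{n-1}]$. This is a Gr\"obner degeneration of the presentation, for a weight vector $\omega_1$.

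The passage from $R$ to $R_0$ is a Gr\"obner degeneration for a second weight vector $\omega_2$ \cite[Chapter~11]{Stu}. For $m\gg0$, the degeneration with weight $m\omega_1+\omega_2$ performs both steps \cite[Proposition~1.13]{Stu}.
\end{proof}

\subsection{The special linear section}
For a block $E$, let $\mathbf 1_E\in\ZZ^\cC$ be its indicator vector, and let $m_E$ be the product of its variables. We have
\[
m_{E_k}=z_{k,k+1}z_{k,k+1}',\qquad m_{E_\infty}=z_{0,r+1}z_{0,r+1}' .
\]
So each $\mathbf 1_E$ is balanced of degree one.

The $m_E$ involve disjoint sets of variables. Hence the $n-1$ binomials $m_{E_k}-m_{E_\infty}$, for $0\le k\le r$, form a regular sequence in $\CC[\cC]$, and therefore in $R_0$. Let $S_0$ be the quotient of $R_0$ by them.

For $\zeta$ one of the variables $x_j,y_j$ with $1\le j<r$, let $\mathbf e(\zeta)\in\ZZ^\cC$ record the exponent of $\zeta$ in each of the monomials $M(e)$ of \S\ref{sec:ct}.

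\begin{lemma}\label{lem:basis}
The vectors $\mathbf e(x_j)$ and $\mathbf e(y_j)$ are balanced of degree zero. Together with the $\mathbf 1_E$, they form a basis of the lattice of balanced vectors.
\end{lemma}

\begin{proof}
The vector $\mathbf e(x_j)$ is the exponent of $z_{j,j+1}z_{j,j+1}'/(z_{0,j+1}z_{0,j+1}')$, so it is balanced of degree zero. The vector $\mathbf e(y_j)$ has zero primed half, and all its $h_k$ vanish. Both sides of \eqref{eq:edge} equal $-2$ on it for $k=j$, and $0$ for $k\ne j$. So it too is balanced of degree zero.

Consider a balanced vector with zero primed half, so that $\beta_k=-\alpha_k$. Let $\ell_k$ be the common value in \eqref{eq:edge}, and put $\ell_0=\ell_r=0$. Then $\ell_k-\ell_{k-1}=2\alpha_k$. So the $\ell_k$ are even, and they determine the vector. Such vectors therefore have the $\mathbf e(y_j)$ as a basis.

The primed halves of the $\mathbf 1_E$ and $\mathbf e(x_j)$ generate a lattice that contains the exponents of all $z_{k,k+1}'$ and all $z_{0j}'$. For $i\geq1$ we have $z_{ij}'z_{0,i+1}'=z_{i,i+1}'z_{0j}'$, so this lattice contains the exponents of all $z_{ij}'$.

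These exponents generate all integer solutions of \eqref{eq:edge}, because any solution becomes non-negative after adding a multiple of the solution $(1,\dots,1)$. The solution lattice has rank $2r+1=n+(r-1)$. Hence the primed halves of the $\mathbf 1_E$ and $\mathbf e(x_j)$ form a basis of it, and the lemma follows.
\end{proof}

\begin{proposition}\label{prop:S0}
As a graded ring, $S_0$ is the semigroup algebra of
\[
\Sigma=\bigl\{(k,u)\in\ZZ\oplus\ZZ^{2n-6}\ :\ k+\langle u,\nu\rangle\ge0\ \text{for all }\nu\in\Newt F_n\bigr\},
\]
graded by $k$. The origin is interior to $\Newt F_n$, and $\Proj S_0$ is the toric variety of the spanning fan of $\Newt F_n$. The canonical module of $S_0$ is $S_0(-1)$.
\end{proposition}

\begin{proof}
The quotient of $\CC[\cC]$ by the binomials $m_{E_k}-m_{E_\infty}$ has a basis indexed by those classes in $\ZZ^\cC/\langle\mathbf 1_{E_k}-\mathbf 1_{E_\infty}\rangle$ that have a non-negative representative. A class has such a representative if and only if its minima over the $n$ blocks have non-negative sum. Equivalently, for every choice $\chi$ of one symbol from each block, the sum of the chosen coordinates is non-negative.

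The ring $S_0$ is spanned by the balanced classes among these. By Lemma~\ref{lem:basis}, a balanced class can be written uniquely as
\[
k\,\mathbf 1_{E_\infty}+\sum_\zeta u_\zeta\,\mathbf e(\zeta),
\]
and its degree is $k$. The sum of its coordinates chosen by $\chi$ is $k+\langle u,\nu_\chi\rangle$, where $\nu_\chi$ is the exponent of $\prod_EM(\chi(E))$. By \eqref{eq:blocks}, the $\nu_\chi$ are exactly the exponents occurring in $F_n$. Hence $S_0=\CC[\Sigma]$.

Balanced monomials have positive degree unless they are constant, so the cone of $\Sigma$ meets the hyperplane $k=0$ only at the origin. Thus the origin is interior to $\Newt F_n$, and this cone is the cone over the polar polytope. This identifies $\Proj S_0$.

A lattice point $(k,u)$ is interior to the cone if and only if $(k-1,u)\in\Sigma$. The canonical module of a normal semigroup algebra is spanned by the interior lattice points \cite[Theorem~6.3.5]{BH}. So it is $S_0(-1)$.
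\end{proof}

\subsection{The family}

\begin{proof}[Proof of Theorem~\ref{thm:main}(iii)]
The degree-one part of $\mathcal A$ is a free $\CC[\tau]$-module. So we can choose $2n-1$ elements of it which specialise at $\tau=0$ to the $u_i$ and the $m_{E_k}-m_{E_\infty}$, and at $\tau=1$ to the equations of $X_n$.

For all but finitely many $\tau\ne0$, these elements define a smooth section of $Y$ of dimension $2n-6$ that avoids the quadrics of rank at most $2$. Remove the exceptions from $\mathbb A^1$ to obtain a curve $B$ containing $0$ and $1$.

The chosen elements form a regular sequence on each fibre over $B$. We have seen this over $0$. Elsewhere it holds because $A$ is Cohen--Macaulay, being a ring of invariants of a reductive group. The quotient $\mathcal S$ is therefore flat over $B$. The family $\mathcal X=\Proj\mathcal S\to B$ is smooth away from $0$, has fibre $X_n$ over $1$, and has the normal toric fibre $\Proj S_0$ over $0$.

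Next we show that $\mathbb G_m$ acts freely in codimension one on every fibre of $\Spec\mathcal S$. Over $\tau\ne0$ it acts freely away from the vertex, since the $q_{ij}$ have no common zero on $Y$. Suppose that a non-trivial finite subgroup fixed a smooth point of $\Spec S_0$ other than the vertex. Near that point $\Spec\mathcal S\to B$ is smooth, so the fixed locus would also be smooth over $B$. It would then meet nearby fibres away from their vertices, which is impossible. As $S_0$ is normal, our claim follows.

The stabiliser along the toric divisor attached to a vertex $\nu$ of $\Newt F_n$ has order equal to the divisibility of $\nu$. So all the vertices are primitive.

By Proposition~\ref{prop:S0} and Nakayama's lemma, the relative dualising module of $\mathcal S$ is isomorphic to $\mathcal S(-1)$ near $\tau=0$. Since the action is free in codimension one, $\omega_{\mathcal X/B}\cong\mathcal O_{\mathcal X}(-1)$ near the special fibre. The other fibres are Fano manifolds. Hence $-K_{\mathcal X/B}$ is $\QQ$-Cartier and relatively ample.

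Finally, $\Newt f_n=\Newt F_n$, because the origin is an interior point.
\end{proof}

\section{Results}\label{sec:results}

We record the first two cases, with the coefficients evaluated from \eqref{eq:N}.

\subsection{The fourfold $X_5$}\leavevmode

\textsc{Model:} codimension $9$ linear section of the double cover of the determinantal quintic in $\PP^{14}$.

\textsc{I-function:} $N_1=16$, $N_2=1816$, $N_3=310336$.

\textsc{Regularised quantum period:}
\[
\widehat G_{X_5}(t)=1+1560\,t^2+231360\,t^3+\cdots
\]

\textsc{Mirror:}
\begin{multline*}
f_5=(1+y_1)(1+y_2)\Bigl(1+x_1+\frac{x_1+y_2}{y_1}\Bigr)\Bigl(1+x_2+\frac{1+x_2y_1}{y_2}\Bigr)\\
\times\Bigl(\frac{1+y_1}{x_1x_2y_1}+\frac{1+y_1y_2}{x_2y_1y_2}+\frac{1+y_2}{y_2}\Bigr)-16 .
\end{multline*}

\subsection{The sixfold $X_6$}\leavevmode

\textsc{Model:} codimension $11$ linear section of the double cover of the variety of quadrics of rank at most $4$ in $\PP^5$.

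\textsc{I-function:} $N_1=20$, $N_2=6876$, $N_3=4039760$.

\textsc{Regularised quantum period:}
\[
\widehat G_{X_6}(t)=1+6476\,t^2+3643200\,t^3+\cdots
\]

\textsc{Mirror:} $f_6=F_6-20$, with $F_6$ given by \eqref{eq:F} for $r=4$.

\subsection{A check in dimension two}
For $n=4$ the construction gives a del Pezzo surface of degree $2$. Formula \eqref{eq:N} gives $N_1,N_2,N_3=12,420,18480$. These are the first values of $(4d)!/((2d)!\,d!^2)$, as expected for a quartic in $\PP(1,1,1,2)$. Formula \eqref{eq:F} becomes
\[
f_4=\frac{(1+x_1)^2(1+y_1)^4}{x_1y_1^2}-12,
\]
which is the familiar mirror of this surface.

\end{document}
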